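\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\gog}{{\mathfrak g}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\gl}{{\mathfrak l}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gsl}{{\mathfrak{sl}}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bS}{{\bf S}}
\newcommand{\Oscr}{{\mathcal O}}
\newcommand{\Uscr}{{\mathcal U}}
\newcommand{\Vscr}{{\mathcal V}}
\newcommand{\Fscr}{{\mathcal F}}
\newcommand{\lam}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\gr}{{\rm gr\,}}
\newcommand{\Ann}{{\rm Ann}}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\newtheorem{spec}{Claim}

\begin{document}
\title[Irreducibility of associated varieties]
{\bf Irreducibility of associated varieties in $\gsl_n$ for Young diagrams without a $3\times 3$ square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
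The associated variety of a simple integral highest weight module of $\gsl_n(\mathbb C)$ is a union of closures of orbital varieties, all attached to one Young diagram $\lam$. It was long believed to be irreducible, until Williamson found a counterexample with $\lam=(4,4,2,2)$. We show that his diagram is the only minimal obstruction among the diagrams without a $3\times 3$ square: for such $\lam$, all the associated varieties are irreducible if and only if $\lam$ does not contain $(4,4,2,2)$. Together with Williamson's example, this decides the question for all diagrams other than $(a,b,c,1^d)$ with $c\geq 3$ and their transposes.
\par
In the irreducible cases we deduce that the Springer basis coincides with the Kazhdan--Lusztig basis, and that inclusion of primitive ideals implies inclusion of orbital variety closures.
\end{abstract}
\maketitle

\section{\bf Introduction}
\subsection{}\label{1.1}
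Let $\gog=\gsl_n(\mathbb C)$. Denote by $\gn$ and $\gn^-$ its subalgebras of strictly upper and strictly lower triangular matrices, and by $\bB$ the group of invertible upper triangular matrices. We write a Young diagram $\lam=(\lam_1,\lam_2,\ldots)$ by listing its {\bf rows}, and we let $\Oscr_\lam$ be the nilpotent orbit with Jordan blocks of sizes $\lam_i$. The irreducible components of $\Oscr_\lam\cap\gn$ are the orbital varieties. Spaltenstein \cite{Sp} labelled them by the standard Young tableaux $T$ of shape $\lam$. We denote them by $\Uscr_T$.

Each $T$ also determines the associated variety $\Vscr_T\subset\gn$ of a simple highest weight module (see \ref{2.4}). It is a union of closures of orbital varieties of shape $\lam$, one of which is $\ov\Uscr_T$. Let us call the diagram $\lam$ {\it good} if
$$\Vscr_T=\ov\Uscr_T\qquad\text{for every $T$ of shape $\lam$.}$$
For a good diagram the orbit method works as one would hope: every orbital variety closure is the associated variety of a simple module. The purpose of this paper is to find out which diagrams are good.

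\subsection{}\label{1.2}
The expectation that all diagrams are good goes back to Kazhdan and Lusztig \cite{KL2}, Joseph \cite{J}, and Borho and Brylinski \cite{BB}. It was stated as a theorem in \cite{M1}. In Melnikov's study \cite{M2} of square-zero triangular matrices, it is the link between orbital variety closures and primitive ideals. However, Williamson \cite{W} found the singularity of Kashiwara and Saito \cite{KS} inside a cell of $\bS_{12}$. His example shows that $(4,4,2,2)$ is not good.

As far as we know, the diagrams previously known to be good are the hooks, the diagrams with two rows or two columns, and the diagrams of small size. We refer to \cite{BFL,F,M4,Ta}, and to \cite{BJW} for recent work on the minimal orbit in all types.

\subsection{}\label{1.3}
Our main result is the following.
\begin{theorem}
Let $\lam$ be a Young diagram which does not contain $(3,3,3)$. Then $\lam$ is good if and only if it does not contain $(4,4,2,2)$.
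\end{theorem}
Thus all the diagrams $(a,b,1^d)$ and $(a,b,2,1^d)$ are good, and so are their transposes. A diagram containing $(4,4,2,2)$ is never good, whether or not it contains $(3,3,3)$. This is an easy consequence of Williamson's example, so the new part of the theorem is the positive one.

We do not obtain a complete classification. The diagrams $(a,b,c,1^d)$ with $c\geq 3$ and their transposes are not decided here, except for $(3,3,3)$ itself. We comment on them in \ref{4.4}.

\subsection{}\label{1.4}
We start from the double chain of a tableau, used in \cite{M2}. It records the Jordan types of all the diagonal blocks of a generic element of $\Uscr_T$. The main theorem of \cite{M2} says that for square-zero matrices the corresponding rank conditions determine $\bB$-orbit closures. For a general $T$ these conditions still hold on the whole of $\Vscr_T$. But already for $\lam=(3,2,1)$ they may also hold on a second orbital variety of the same shape.

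We therefore apply Knuth moves to two tableaux simultaneously and impose the rank conditions after every move. If $\Vscr_T$ is reducible, this produces a non-empty set of pairs of tableaux, which we call a closed family. The two constraints are classical. Arguments with generalized $\tau$-invariants appear in \cite{J,Ta}, and Melnikov combined them with the double chain in her Vogan-chain order \cite{M3}. Related arguments for crystals and for $W$-graphs are due to Baumann \cite{Ba} and Nguyen \cite{N}.

Our contribution is the proof that closed families do not exist for the shapes in question. Its basis is Lemma \ref{3.4}. This bounds the number of places where the moves can be obstructed by the number of boxes lying outside the first two rows and the first column. One obstructed place can always be avoided. Williamson's diagram has exactly two such boxes.

\subsection{}\label{1.5}
Section 2 collects the facts that we use and reduces the problem to combinatorics. Section 3 proves the theorem on closed families. Section 4 deduces Theorem \ref{1.3} and its consequences for orbital varieties. An index of notation follows Section 4.

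\section{\bf Geometric and Combinatorial Preliminaries}
\subsection{}\label{2.1}
All tableaux are standard. The box $(r,s)$ is the box in row $r$ and column $s$. An entry $d<n$ is a {\it descent} of $T$ if $d+1$ lies in a strictly lower row than $d$. Otherwise it is an {\it ascent}.

Let $I=[i,j]$ be an interval in $[1,n]$. Let $T_I$ be the tableau with entries $I$ obtained from $T$ by erasing the entries greater than $j$ and removing those less than $i$ by jeu de taquin. Let $D_I(T)$ be its shape. These shapes form the double chain of $T$. Put
$$h_I(T)=\text{the number of rows of }D_I(T),$$
$$f_I(T)=\text{the number of boxes of $D_I(T)$ below the second row.}$$
We use the following standard facts \cite{Fu,Ha}.
\begin{itemize}
\item[(a)] If $I\subset I'$, then $D_I(T)\subset D_{I'}(T)$. The box of an entry $x\in I$ in $T_{I'}$ is weakly below and weakly to the right of its box in $T_I$.
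\item[(b)] If $d,d+1\in I$, then $d$ is a descent of $T_I$ exactly when it is a descent of $T$.
\item[(c)] Call $x_1<\cdots<x_k$ a {\it falling sequence} if each term lies in a strictly lower row of $T$ than the preceding one. By Schensted's theorem, $h_I(T)$ is the greatest length of a falling sequence in $I$.
\item[(d)] Evacuation is a shape preserving involution $T\mapsto T^{\rm ev}$ with $D_I(T^{\rm ev})=D_{n+1-I}(T)$. Transposition satisfies $D_I(T^t)=D_I(T)^t$.
\end{itemize}
By (c), $h_I(T)$ is at most one more than the number of descents of $T_I$. Also by (c), $h_I(T)$ does not change if we remove from $I$ an end point which is separated from its neighbour in $I$ by an ascent. Indeed, the neighbour can replace it in any falling sequence.

Write $S\preceq T$ if $D_I(S)\leq D_I(T)$ in the dominance order for every $I$. This is a partial order, because the shapes $D_{[1,j]}(T)$ determine $T$. If $S\preceq T$, then every descent of $T$ is a descent of $S$, and
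$$h_I(S)\geq h_I(T),\qquad f_I(S)\geq f_I(T)\qquad\text{for all }I.$$

\subsection{}\label{2.2}
\begin{lemma}
For every tableau and all $i\leq j\leq k\leq l$ one has
$$f_{[i,l]}-f_{[i,k]}\geq f_{[j,l]}-f_{[j,k]},\qquad
h_{[i,l]}-h_{[i,k]}\leq h_{[j,l]}-h_{[j,k]}.$$
Moreover, $f_I\geq f_{I'}+f_{I''}$ whenever $I'$ and $I''$ are disjoint subintervals of $I$.
\end{lemma}
\begin{proof}
The differences of $f$ count the entries of $[k+1,l]$ lying below the second row. The differences of $h$ count those lying in the first column. By \ref{2.1}(a), when the interval is enlarged, an entry below the second row stays below it, and an entry outside the first column stays outside it. This gives all three inequalities.
\end{proof}

\subsection{}\label{2.3}
Suppose that exactly one of $d,d+1$ is a descent of $T$. The {\it Knuth move} $K_d$ exchanges those two of the entries $d,d+1,d+2$ which come first and last in the row reading word of $T$. It is an involution, and exactly the other one of $d,d+1$ is a descent of $K_dT$.

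We need the following properties \cite{Ha}. Any two tableaux of the same shape are connected by Knuth moves. If $[d,d+2]\subset I$, then $(K_dT)_I=K_d(T_I)$. Finally, $(K_dT)^t=K_d(T^t)$ and $(K_dT)^{\rm ev}=K_{n-1-d}(T^{\rm ev})$.

As an example, consider
$$T=\begin{array}{ccc}1&3&4\\2&6\\5\end{array},\quad
S=\begin{array}{ccc}1&3&6\\2&4\\5\end{array},\quad
K_1T=\begin{array}{ccc}1&2&4\\3&6\\5\end{array},\quad
K_1S=\begin{array}{ccc}1&2&6\\3&4\\5\end{array}.$$
Here $S\preceq T$. But $K_1S\not\preceq K_1T$, since $D_{[3,6]}(K_1S)=(3,1)$ and $D_{[3,6]}(K_1T)=(2,2)$.

\subsection{}\label{2.4}
Let $\pi_I:\gn\to\gn_I$ send a matrix to its diagonal block with rows and columns $I$. For generic $x\in\Uscr_T$ the Jordan type of $\pi_I(x)$ is $D_I(T)$; see \cite{vL} or the introduction of \cite{M2}. For $w\in\bS_n$ the closure of $\bB(\gn\cap w\gn)$ equals $\ov\Uscr_{T(w)}$ for some tableau $T(w)$, and $w\mapsto(T(w),T(w^{-1}))$ is the Robinson--Schensted bijection \cite{St}.

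Let $L$ be a highest weight module with highest weight vector $v$. Its associated variety $V(L)$ is the zero set of $\gr\Ann_{U(\gn^-)}v$ in $(\gn^-)^*=\gn$. Let $\rho$ be the half sum of the positive roots, and let $L_w$ be the simple module of highest weight $-w\rho-\rho$. The following results are proved in \cite{J,BB}.
\begin{itemize}
\item[(a)] The variety $V(L_w)$ depends only on $T=T(w)$. We denote it by $\Vscr_T$. One has
$$\Vscr_T=\bigcup_{S\in\Sigma(T)}\ov\Uscr_S,$$
where $\Sigma(T)$ is a set of tableaux of the same shape as $T$, and $T\in\Sigma(T)$.
\item[(b)] If $\nu$ is regular, dominant and integral, then the simple module of highest weight $-w\nu-\rho$ has associated variety $V(L_w)$. Every simple module of integral highest weight has associated variety $\Vscr_T$ for some $T$.
\end{itemize}

\subsection{}\label{2.5}
The next lemma is well known. We include its short proof.
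\begin{lemma}
For every interval $I$ one has $\pi_I(\Vscr_T)=\Vscr_{T_I}$. Consequently $S\preceq T$ for all $S\in\Sigma(T)$.
\end{lemma}
\begin{proof}
Let $\gl$ be the Levi subalgebra defined by $I$, and write $\gn^-=\gn_I^-\oplus\gm^-$, where $\gm^-$ is the nilradical of the opposite parabolic subalgebra. Choose $w$ with $T(w)=T$. Factor it as $w=w_Iy$, where $w_I$ is in the Weyl group of $\gl$ and $y\rho$ is dominant for $\gl$. Then $\pi_I(\gn\cap w\gn)=\gn_I\cap w_I\gn_I$. Comparing generic Jordan types, we get $T(w_I)=T_I$.

Let $v$ be the highest weight vector of $L_w$. The $\gl$-module $U(\gl)v$ is simple, and by \ref{2.4}(b) its associated variety is $\Vscr_{T_I}$. Put $A=\Ann_{U(\gn^-)}v$ and $A_I=A\cap U(\gn_I^-)$. Since $\gr A_I\subset\gr A$, we have $\pi_I(\Vscr_T)\subset\Vscr_{T_I}$.

On the other hand, $A$ is spanned by weight vectors, so the projection $U(\gn^-)\to U(\gn^-_I)$ modulo $\gm^-$ maps $A$ into $A_I$. Hence restriction of functions to $\gn_I$ maps $\gr A$ into $\gr A_I$. This gives $\Vscr_{T_I}\subset\Vscr_T\cap\gn_I$ and proves the equality.

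If $S\in\Sigma(T)$, then $\pi_I(\Uscr_S)\subset\Vscr_{T_I}\subset\ov\Oscr_{D_I(T)}$. Therefore $D_I(S)\leq D_I(T)$.
\end{proof}

\subsection{}\label{2.6}
Fix $\lam$. Let $p_T$ be Joseph's characteristic polynomial of $\ov\Uscr_T$, that is, its torus equivariant class in $\gn$. The $p_T$ of shape $\lam$ form a basis of an irreducible $\bS_n$-module $E$, called the {\it Springer basis} \cite{J,Ho}.

Choose $w_T$ with $T(w_T)=T$ so that $T(w_T^{-1})$ is the same for all $T$ of shape $\lam$. Let $q_T$ be the class of the associated cycle of $L_{w_T}$. Thus
$$q_T=\sum_{S\in\Sigma(T)}m_{T,S}\,p_S,\qquad m_{T,S}>0.$$
The $q_T$ are scalar multiples of Goldie rank polynomials, and they form the {\it Kazhdan--Lusztig basis} of $E$ \cite{J,KL1}.

Let $s_d$ be the transposition $(d,d+1)$. Each of the two bases $\{b_T\}$ satisfies
$$s_db_T=\begin{cases}-b_T,&\text{if $d$ is a descent of $T$,}\\
b_T+\sum_{T'}c^d_{T,T'}\,b_{T'},&\text{otherwise.}\end{cases}\eqno(*)$$
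Here $T'$ runs over the tableaux having $d$ as a descent, and the coefficients are non-negative integers. For the $p_T$ this is Hotta's formula \cite{Ho,J}. For the $q_T$ it is the $W$-graph formula of \cite{KL1}, in which two tableaux related by a Knuth move are joined by an edge of weight one.

\subsection{}\label{2.7}
\begin{prop}
Let $S\in\Sigma(T)$, and suppose that $K_d$ is defined on both $T$ and $S$. Then $K_dS\in\Sigma(K_dT)$.
\end{prop}
\begin{proof}
By Lemma \ref{2.5} we can write $\{d,d+1\}=\{a,b\}$, where $a$ is a descent and $b$ an ascent of both tableaux. Let $E_a$ and $E_b$ be the $(-1)$-eigenspaces of $s_a$ and $s_b$ in $E$. By \ref{2.6}$(*)$, in either basis they are spanned by the vectors having $a$, respectively $b$, as a descent. The operators $s_b-1$ and $s_a-1$ induce maps
$$\varphi:E_a/(E_a\cap E_b)\to E_b/(E_a\cap E_b),\qquad
\psi:E_b/(E_a\cap E_b)\to E_a/(E_a\cap E_b).$$
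Only the two-dimensional irreducible representation of $\langle s_a,s_b\rangle$ contributes to these quotients. In that representation $\varphi$ and $\psi$ exchange the two simple roots. So they are inverse to each other.

In either basis, $\varphi$ and $\psi$ have non-negative integer matrices. Hence these are permutation matrices. For every $R$ with descent $a$ and ascent $b$ we thus have
$$\varphi(q_R)=q_{K_dR},\qquad \varphi(p_R)=p_{K'R},$$
where $K'$ is some bijection with the same domain and range as $K_d$, and the equalities hold in the quotient. Comparing coefficients, we obtain $m_{K_dR,K'R'}=m_{R,R'}$ for any two such tableaux $R,R'$.

Taking $R'=R$ and using Lemma \ref{2.5} gives $K'R\preceq K_dR$ for all $R$. A permutation of a finite poset which moves every element weakly down is the identity. Therefore $K'=K_d$, and the proposition follows.
\end{proof}

\section{\bf Closed families of pairs of tableaux}
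\subsection{}\label{3.1}
A {\it closed family} of shape $\lam$ is a non-empty set $\Fscr$ of pairs $(T,S)$ of tableaux of shape $\lam$ such that
\begin{itemize}
\item[(i)] $S\preceq T$ and $S\neq T$ for every $(T,S)\in\Fscr$;
\item[(ii)] if $(T,S)\in\Fscr$ and $K_d$ is defined on both tableaux, then $(K_dT,K_dS)\in\Fscr$.
\end{itemize}
This section is devoted to the following result.
\begin{theorem}
If $\lam_3\leq 2$ and $\lam_4\leq 1$, then there is no closed family of shape $\lam$.
\end{theorem}
Until the end of the section we suppose that $\Fscr$ is a closed family of such a shape. Then $\lam$ has at least two rows. The assumption on $\lam$ will be used in this form:
$$\text{\it the only possible box below the second row and outside the first column is $(3,2)$.}\eqno(\dagger)$$
Applying evacuation to all the pairs of $\Fscr$ gives another closed family. This allows us to interchange left and right in our arguments.

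\subsection{}\label{3.2}
Let $(T,S)\in\Fscr$, and suppose that $S_I=T_I$. By \ref{2.3}, simultaneous Knuth moves inside $I$ can turn $T_I=S_I$ into any other tableau of the same shape. We say that the resulting pair of $\Fscr$ is obtained by {\it rearranging} $I$. A rearrangement leaves the entries outside $I$ in their boxes. It also preserves $D_{I'}(T)$ and $D_{I'}(S)$ for every $I'\supset I$.

Call an interval {\it descending} in $T$ if all its elements, except possibly the last, are descents of $T$. It is then descending in $S$ too.
\begin{lemma}
Let $(T,S)\in\Fscr$, and let $I$ consist of an interval $C$ followed by an interval $C'$, both descending in $T$. If $h_I(S)=h_I(T)$, then $S_I=T_I$, so that $I$ can be rearranged.
\end{lemma}
\begin{proof}
In $T_I$ the entries of $C$ fill the top of the first column, and those of $C'$ lie in successively lower rows. So the first $|I|-h_I(T)$ entries of $C'$ form the second column, and the remaining ones complete the first. The same description applies to $S_I$.
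\end{proof}

\subsection{}\label{3.3}
A {\it run} of a pair $(T,S)$ is a maximal descending interval of $T$. It is {\it short} if it has one element and {\it long} otherwise. A {\it triple} is a descending interval of $T$ with three elements. We call a pair of $\Fscr$ {\it extremal} if $T$ has as many triples as possible and, subject to this, as many descents as possible.

Suppose that we rearrange an interval $I$ which is a union of runs of an extremal pair. No descent or triple can be lost, apart from those inside $I$. Hence the number of triples inside $I$ cannot increase. If the numbers of triples and of descents inside $I$ stay the same, then the new pair is extremal and $I$ is still a union of runs.

Let $C$ be a long run and $\{x\}$ a short run adjacent to it. We say that $x$ {\it blocks} $C$ if $C\cup\{x\}$ is descending in $S$. If $x$ does not block $C$, then both tableaux have $h=|C|$ on $C\cup\{x\}$. By Lemma \ref{3.2} we can then rearrange this interval so that the long run and the short run change places. We call this a {\it pass}. A pass takes extremal pairs to extremal pairs.

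\subsection{}\label{3.4}
Let $C_1,\ldots,C_l$ be the long runs of $(T,S)\in\Fscr$, from left to right. The {\it stretches} of the pair are the intervals
$$H_0=[1,\max C_1],\qquad H_s=[\min C_s,\max C_{s+1}]\quad(0<s<l),\qquad H_l=[\min C_l,n].$$
Each stretch $H$ contains a long run, and
$$f_H(S)\geq h_H(S)-2\geq h_H(T)-2.$$
Call $H$ {\it regular} if both inequalities are equalities, and {\it irregular} otherwise.
\begin{lemma}
Every pair of $\Fscr$ has at most one irregular stretch.
\end{lemma}
\begin{proof}
The stretches $H_{s-1}$ and $H_s$ overlap in $C_s$. On $C_s$ both tableaux have $h=|C_s|$ and $f=|C_s|-2$. Repeated use of Lemma \ref{2.2} gives
\begin{align*}
f_{[1,n]}(S)&\geq\sum_{s=0}^l f_{H_s}(S)-\sum_{s=1}^l(|C_s|-2),\\
h_{[1,n]}(T)&\leq\sum_{s=0}^l h_{H_s}(T)-\sum_{s=1}^l|C_s|.
\end{align*}
Therefore
$$\sum_{s=0}^l\bigl(f_{H_s}(S)-h_{H_s}(T)+2\bigr)\leq f_{[1,n]}(S)-h_{[1,n]}(T)+2.$$
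Since both tableaux have shape $\lam$, the right hand side counts the boxes of $\lam$ below the second row and outside the first column. By \ref{3.1}$(\dagger)$ it is at most $1$. The terms on the left are non-negative integers, and they vanish exactly for the regular stretches.
\end{proof}

\subsection{}\label{3.5}
\begin{lemma}
Let $H$ be a regular stretch of an extremal pair.
\begin{itemize}
\item[(i)] If $H$ contains two long runs, of lengths $m$ and $m'$, then $h_H(T)=m+m'-2$.
\item[(ii)] No short run of $H$ blocks a long run of $H$.
\item[(iii)] If $H$ consists of two long runs only, then it can be rearranged to give an extremal pair in which they have lengths $2,\ m+m'-2$. The same holds for the lengths $m+m'-2,\ 2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By regularity and Lemma \ref{2.2}, $h_H(T)-2=f_H(S)\geq m+m'-4$. As $T_H$ has $m+m'-2$ descents, $h_H(T)\leq m+m'-1$. So it remains to exclude the case
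$$h_H(T)=h_H(S)=m+m'-1,\qquad f_H(S)=m+m'-3.$$
In this case we move the two long runs towards each other by passes inside $H$. The displayed numbers do not change in the process.

As long as some short run separates the two long runs, at least one of them can be moved. Otherwise both are blocked. If they are blocked by different short runs, then $S_H$ has disjoint descending intervals of lengths $m+1$ and $m'+1$. If they are blocked by the same one, then it has a descending interval of length $m+m'+1$. Either way $f_H(S)\geq m+m'-2$, which is false.

Thus we reach an extremal pair in which the two runs are adjacent. Let $I$ be their union. The rest of $H$ consists of short runs, so $h_I(T)=h_H(T)=m+m'-1$ by \ref{2.1}. Since $h_I(T)\leq h_I(S)\leq h_H(S)$, we also have $h_I(S)=m+m'-1$. By Lemma \ref{3.2} we can rearrange $I$ to create a descending interval of length $m+m'-1$. This raises the number of triples inside $I$ from $m+m'-4$ to $m+m'-3$, contrary to \ref{3.3}.

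(ii) Suppose that $H$ contains two long runs. If one of them were blocked by a short run of $H$, we would have $f_H(S)\geq m+m'-3$. But $f_H(S)=m+m'-4$ by (i). If $H$ contains only one long run, of length $m$, then $h_H(T)=m$ and $f_H(S)=m-2$. Blocking would give $f_H(S)\geq m-1$.

(iii) By (i) and Lemma \ref{3.2}, $T_H=S_H$ has two columns, of lengths $m+m'-2$ and $2$. This shape has tableaux with runs of the stated lengths. Each has $m+m'-2$ descents and $m+m'-4$ triples, just as $T_H$ does.
\end{proof}

\subsection{}\label{3.6}
An entry of the first row is always the first element of its run. The main step of the proof is the converse for extremal pairs.
\begin{prop}
If $(T,S)$ is extremal, then every run begins in the first row of $T$.
\end{prop}
\begin{proof}
For an interval $I$, let $u_I$ be the number of runs meeting $I$ minus the length of the first row of $D_I(T)$. Equivalently, $u_I$ counts the runs of $T_I$ which begin below the first row of $T_I$. By \ref{2.1}(d), this number is compatible with the interchange of left and right.

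Suppose that the proposition fails. Among all the extremal pairs and all the intervals $J=[p,q]$ with $u_J>0$, choose a pair and an interval with $|J|$ minimal. Since $u_{[p,q-1]}=0$, the entry $q$ begins a run, and this is the only run of $T_J$ beginning below the first row. In particular $q>p+1$. By symmetry, $p$ ends a run. So $[p+1,q-1]$ is a union of $r\geq 1$ runs, which we call the {\it middle runs}.

\begin{spec}
Every middle run has an entry in each of the first two rows of $T_J$. The entry $q$ lies in the second row of $T_J$.
\end{spec}
Indeed, $u_{[p+1,q]}=0$, so $q$ occupies the box $(1,r+1)$ of $T_{[p+1,q]}$. By \ref{2.1}(a), in $T_J$ it lies in a column with number at least $r+1$, and we know that it lies below the first row. The entries of the second row of $T_J$ other than $q$ belong to different middle runs, so there are at most $r$ of them. Hence there are exactly $r$, and $q$ is in the box $(2,r+1)$. This proves the claim.

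In particular, the middle runs are long. Let $H^-$ be the stretch ending with the first middle run, and let $H^+$ be the stretch beginning with the last one. These are different stretches, with $p\in H^-$ and $q\in H^+$.

\begin{spec}
If $H^+$ is regular, then the last middle run has length $2$, one has $q<n$, and $q+1$ occupies the box $(3,2)$ both in $T_{[p,q+1]}$ and in $T$.
\end{spec}
Let $C$ be the last middle run. Suppose first that $\{q\}$ is a short run. By Lemma \ref{3.5}(ii) we can make a pass in $C\cup\{q\}$. This preserves $u_J$, but afterwards $q$ no longer begins a run. So $u_{[p,q-1]}>0$ for the new extremal pair, which contradicts minimality.

Therefore $q$ begins a long run $C'$, and $H^+=C\cup C'$. Note that $u_{[p,\min C']}=u_{[p,\max C']}$, and that the latter number is preserved by rearrangements of $H^+$. If $|C|>2$, then Lemma \ref{3.5}(iii) allows us to decrease $\min C'$, again contradicting minimality. So $|C|=2$.

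By Lemma \ref{3.5}(i) and the proof of Lemma \ref{3.2}, the entries $q$ and $q+1$ form the second column of $T_{H^+}$. Thus $q+1$ lies outside the first column of $T_{[p,q+1]}$. It also lies below $q$, which is in the second row by Claim 1. Now the claim follows from \ref{3.1}$(\dagger)$ and \ref{2.1}(a).

\smallskip
The mirror image of Claim 2 shows that if $H^-$ is regular, then $D_{[p-1,q]}(T)$ contains the box $(3,2)$. In that case this box of $T$ holds an entry not exceeding $q$. So $H^-$ and $H^+$ are not both regular. By Lemma \ref{3.4} exactly one of them is, and by symmetry we may assume that it is $H^+$. Then $q+1$ is in the box $(3,2)$ of $T$.

Consider any extremal pair obtained by rearrangements inside $[p+1,q-1]$ which preserve the number of middle runs. It still has $u_J>0$, so both claims apply to it. It also still has $q+1$ in the box $(3,2)$ of $T$. Hence its stretch $H^-$ is irregular, and all its other stretches are regular by Lemma \ref{3.4}.

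We may therefore apply Lemma \ref{3.5}(iii) to the first two middle runs, then to the second and the third, and so on. Each time we give the left one of the two runs length $2$. At the end the last middle run also has length $2$, by Claim 2. By Claim 1, $T_J$ now has only two rows. So $q+1$ cannot occupy the box $(3,2)$ of $T_{[p,q+1]}$, and this contradicts Claim 2.
\end{proof}

\subsection{}\label{3.7}
By Proposition \ref{3.6}, the tableau $T$ of an extremal pair has $n-\lam_1$ descents. No tableau of shape $\lam$ has more. Hence $S$ and $T$ have the same descents and the same first row. In particular, no run of an extremal pair is blocked. Using passes, we obtain an extremal pair in which all the long runs $C_1,\ldots,C_l$ precede all the short ones. Call such a pair {\it packed}.
\begin{lemma}
In a packed pair, $T$ and $S$ have the same first two rows. The first two entries of each long run lie in these two rows.
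\end{lemma}
\begin{proof}
We first note that if $H$ is the union of two adjacent long runs, of lengths $m$ and $m'$, then
$$h_H(T)\leq m+m'-2.\eqno(*)$$
Indeed, both $T_H$ and $S_H$ have $m+m'-2$ descents. So if $(*)$ failed, we would have $h_H(T)=h_H(S)=m+m'-1$. Then we could increase the number of triples, as at the end of the proof of Lemma \ref{3.5}(i).

Suppose that in some packed pair a long run $C_k$ has no entry in the second row of $T$. Choose the pair and the run with $k$ minimal. All the entries of $C_k$ except the first lie below the second row of $T$.

Clearly $k>1$. If $k=2$, then $T_{C_1\cup C_2}$ has $|C_1|+|C_2|-1$ rows, contrary to $(*)$. So $k\geq 3$. By Lemma \ref{3.4}, one of the stretches $C_{k-2}\cup C_{k-1}$ and $C_{k-1}\cup C_k$ is regular. Rearranging it by Lemma \ref{3.5}(iii), we get a packed pair with $|C_{k-1}|=2$.

The shape $D_{[1,\max C_k]}(T)$ has not changed. So one of the first $k$ runs still misses the second row, and by minimality it is $C_k$. The two entries of $C_{k-1}$ lie in the first two rows. Together with all the entries of $C_k$ except the first, they form a falling sequence of length $|C_k|+1$. This contradicts $(*)$.

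Thus every long run meets the second row of $T$, and $l=\lam_2$. The $\lam_2$ entries of the second row of $S$ lie in different long runs, so every long run meets that row too. In both tableaux, the second row therefore consists of the second entries of the long runs.
\end{proof}

\subsection{}\label{3.8}
We can now prove Theorem \ref{3.1}.
\begin{proof}
Take a packed pair $(T,S)$. If $\lam_3\leq 1$, then a tableau of shape $\lam$ is determined by its first two rows. So $S=T$ by Lemma \ref{3.7}, a contradiction.

Let $\lam_3=2$. Then a tableau is determined by its first two rows and its entry in the box $(3,2)$. Let $y$ be this entry of $S$. As $S\neq T$, the entry $y$ lies in the first column of $T$.

Let $x$ be the largest entry less than $y$ which lies below the second row. It exists because the box $(3,1)$ of $S$ holds such an entry. Since $y$ is in the third row of $S$, the entry $x$ belongs to an earlier run $C$, and $|C|\geq 3$. Put $I=[\min C,y]$. The entries of $I$ below the second row are $y$ and the last $|C|-2$ entries of $C$.

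In $T$ the entry $y$ lies in a lower row than all the smaller entries. So $C\cup\{y\}$ is a falling sequence, and $h_I(T)\geq |C|+1$. In $S$, a falling sequence in $I$ which contains $y$ ends in the third row and has length at most $3$. One which does not contain $y$ has length at most $2+(|C|-2)$. Hence
$$h_I(S)\leq |C|<h_I(T).$$
This contradicts $S\preceq T$.
\end{proof}

\section{\bf Results on orbital varieties and highest weight modules}
\subsection{}\label{4.1}
\begin{lemma}
A diagram contained in a good diagram is good.
\end{lemma}
\begin{proof}
Let $\mu\subset\lam$ with $\lam$ good. Every tableau of shape $\mu$ has the form $T_{[1,m]}$ for some $T$ of shape $\lam$. By Lemma \ref{2.5}, $\Vscr_{T_{[1,m]}}$ is the image of the irreducible variety $\Vscr_T$, and so it is irreducible.
\end{proof}

\subsection{}\label{4.2}
We now deduce Theorem \ref{1.3}, in a slightly more precise form.
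\begin{theorem}
The diagrams $(a,b,c,1^d)$ with $c\leq 2$ and their transposes are good. No diagram containing $(4,4,2,2)$ is good.
\end{theorem}
Here $(a,b,c,1^d)$ stands for any diagram with $\lam_4\leq 1$, zero parts being allowed. A diagram fails to contain $(4,4,2,2)$ exactly when it or its transpose has this form. It then fails to contain $(3,3,3)$ exactly when $c\leq 2$. So Theorem \ref{1.3} is a consequence of this statement.
\begin{proof}
Suppose that $\lam$ is not good. By Lemma \ref{2.5} and Proposition \ref{2.7}, the pairs $(T,S)$ of shape $\lam$ with $S\in\Sigma(T)$ and $S\neq T$ form a closed family. Transposition reverses the dominance order and commutes with Knuth moves. Hence the pairs $(S^t,T^t)$ form a closed family of shape $\lam^t$. By Theorem \ref{3.1}, neither $\lam$ nor $\lam^t$ has the form $(a,b,c,1^d)$ with $c\leq 2$.

For the second assertion, let $IC_w$ be the intersection cohomology complex of the Schubert variety of $w$. By \cite{BB},
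$$V(L_w)=\bigcup_x\ov\Uscr_{T(x)},\eqno(*)$$
where $x$ runs over the permutations whose conormal variety occurs in the characteristic cycle of $IC_w$. The set of such pairs $(w,x)$ is stable under $(w,x)\mapsto(w^{-1},x^{-1})$. Williamson \cite{W} gives such a pair in $\bS_{12}$ with $x\neq w$ and with both permutations of shape $(4,4,2,2)$. Either $T(x)\neq T(w)$ or $T(x^{-1})\neq T(w^{-1})$, so this diagram is not good. It remains to apply Lemma \ref{4.1}.
\end{proof}

\subsection{}\label{4.3}
The standard consequences of irreducibility now hold for all the diagrams in the first part of Theorem \ref{4.2}.
\begin{cor}
Suppose that $\lam$ contains neither $(3,3,3)$ nor $(4,4,2,2)$, and let $T=T(w)$ have shape $\lam$.
\begin{itemize}
\item[(i)] The ideal of definition of $\ov\Uscr_T$ is the radical of $\gr\Ann_{U(\gn^-)}v$, where $v$ is the highest weight vector of $L_w$.
\item[(ii)] One has $q_T=\kappa\,p_T$, with a constant $\kappa$ independent of $T$. Thus $\bS_n$ has the same matrices in the Springer basis and in the Kazhdan--Lusztig basis.
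\item[(iii)] Let $x\in\bS_n$ be of any shape. If $\Ann_{U(\gog)}L_{w^{-1}}\subset\Ann_{U(\gog)}L_{x^{-1}}$, then $\Uscr_{T(x)}\subset\ov\Uscr_T$.
\item[(iv)] If $x\neq w$ has shape $\lam$, then the conormal variety of $x$ does not occur in the characteristic cycle of $IC_w$.
\end{itemize}
\end{cor}
\begin{proof}
Part (i) restates the equality $V(L_w)=\ov\Uscr_T$.

For (ii), we have $q_T=m_{T,T}\,p_T$. The proof of Proposition \ref{2.7} shows that $m_{T,T}$ is invariant under Knuth moves, and these connect all the tableaux of shape $\lam$.

The hypothesis of (iii) implies $V(L_x)\subset V(L_w)$ by \cite{J,BB}. Hence $\Uscr_{T(x)}\subset V(L_x)\subset\ov\Uscr_T$.

For (iv), suppose that the conormal variety of $x$ occurs. Applying \ref{4.2}$(*)$ to $w$ and to $w^{-1}$, we get $T(x)=T(w)$ and $T(x^{-1})=T(w^{-1})$. So $x=w$.
\end{proof}

\subsection{}\label{4.4}
The diagram $(3,3,3)$ is good as well. Indeed, all the tableaux of this shape have $9$ in the same box. Erasing it from the pairs of a closed family would give a closed family of shape $(3,3,2)$, which Theorem \ref{3.1} excludes. In particular, all the diagrams with at most nine boxes are good.

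We leave open the other diagrams $(a,b,c,1^d)$ with $c\geq 3$, and their transposes. For these the proof of Lemma \ref{3.4} allows $c-1$ irregular stretches, so both ends of the interval $J$ in \ref{3.6} may be obstructed. One should not expect all of them to be good. The dual canonical basis and the geometric Satake basis of $\gsl_3$-invariants are known to differ eventually \cite{KK,FKK}, and this points to counterexamples with three rows.

\bigskip
\centerline{INDEX OF NOTATION}
\medskip
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\ref{1.1}& $\gn,\ \gn^-,\ \bB,\ \Oscr_\lam,\ \Uscr_T$, good & \ref{3.1}& closed family, $\Fscr$\\
\ref{2.1}& $T_I,\ D_I,\ h_I,\ f_I,\ \preceq$ & \ref{3.2}& rearranging, descending\\
\ref{2.3}& $K_d$ & \ref{3.3}& run, triple, extremal, pass\\
\ref{2.4}& $\pi_I,\ T(w),\ L_w,\ \Vscr_T,\ \Sigma(T)$ & \ref{3.4}& stretch, regular\\
\ref{2.6}& $p_T,\ q_T,\ m_{T,S}$ & \ref{3.7}& packed
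\end{tabular}
\end{center}

\end{document}
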